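\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tp}{\mathfrak t}
\newcommand{\mean}{\mathfrak m}
\newcommand{\dm}{\hat\gamma}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Gg}{\mathcal G}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Diffraction spectrum and gap widths of aperiodic chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show how the diffraction measure of an aperiodic chain governs the gaps in its electronic spectrum at weak coupling $\lambda$. For every linearly repetitive potential, and so for every primitive substitution, the squared widths of the gaps, placed at their labels, reproduce the diffraction measure: exactly on its Bragg part and up to a bounded factor on its continuous part. We also prove the scaling law conjectured by Luck in 1989. A singularity of exponent $\alpha<1$ creates a gap of width of order $\lambda^{2/(2-\alpha)}$, provided the diffraction is not more singular at wave vector zero. This proviso cannot be dropped. The label of the gap may move with $\lambda$, which reconciles Luck's law with gap labelling.
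\end{abstract}

\maketitle

\section{Introduction}
How much of the X-ray picture of a solid can be seen in the spectrum of its electrons? For a periodic chain with a weak potential $\lambda V$ there is a textbook answer. A Bragg peak of intensity $I$ at wave vector $q$ opens a gap of width $2\lambda\sqrt I$, to first order, and the integrated density of states in that gap, its label, is $q/2\pi$. But the diffraction measure $\dm$ of an aperiodic chain may have dense Bragg peaks, a singular continuous part or an absolutely continuous part, and degenerate perturbation theory does not cover these cases.

Luck \cite{Luck} proposed an answer based on a formal expansion of the Lyapunov exponent. He predicted that if $\dm([q-r,q+r])$ scales like $r^\alpha$ with $\alpha<1$, then a gap opens at $q$, with width of order $\lambda^{2/(2-\alpha)}$. Kellendonk \cite{Kel} gave a topological answer by mapping the topological Bragg spectrum into the gap-labelling group. His map does not see the continuous part of $\dm$. He pointed out that Luck's approach had not been made rigorous and that, read as a statement about labels, it contradicts the gap-labelling theorem. For the Thue--Morse chain it predicts a gap at $q=2\pi/5$, whereas $\frac15$ is not an allowed label. He left open by what mechanism gaps arise which do not come from Bragg peaks.

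We treat these questions for tight binding chains which are linearly repetitive. This class contains all primitive substitution chains, and all three types of diffraction occur in it. Let $|g|$ be the width of a gap $g$ and $N_\lambda(g)$ its label. We collect the gaps in the \emph{gap measure}
\begin{equation}\label{eq-Gamma}
\Gamma_\lambda=\frac1{4\lambda^2}\sum_g|g|^2\,\delta_{2\pi N_\lambda(g)}
\end{equation}
on $(0,2\pi)$. Our first main result, Theorem~\ref{thm-main}, says that every limit point $\Gamma$ of $\Gamma_\lambda$ as $\lambda\to0$ satisfies
\begin{equation}\label{eq-main}
\dm_{pp}+c\,\dm_{cont}\ \le\ \Gamma\ \le\ \dm ,
\end{equation}
where $c>0$ depends only on the repetitivity constant. No assumption on $\dm$ is needed. Thus every part of the diffraction measure is accounted for by gaps. Bragg peaks give gaps of order $\lambda$, and purely singular continuous diffraction forces gaps much narrower than $\lambda$ but much wider than $\lambda^2$.

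Our second main result, Theorem~\ref{thm-Luck}, is Luck's law. If $\dm([q-r,q+r])\asymp r^\alpha$ with $\alpha<1$, and $\dm([-r,r])=O(r^\alpha)$, then for all small $\lambda$ there is a gap $g_\lambda$ with
\begin{equation}\label{eq-Luck}
|g_\lambda|\asymp\lambda^\beta,\qquad N_\lambda(g_\lambda)=\frac q{2\pi}+O(\lambda^\beta),\qquad\beta=\frac2{2-\alpha},
\end{equation}
and no gap within distance $O(\lambda^\beta)$ of it has larger order. The error term in the label removes the contradiction. The Thue--Morse chain does have a gap of the predicted width at $q=2\pi/5$, but as $\lambda\to0$ this role is played by infinitely many different gaps, whose labels converge to $\frac15$. The condition at wave vector $0$ limits forward scattering. We give a substitution chain which violates it and for which Luck's law is false.

The earlier rigorous results on gap widths of aperiodic substitution chains that we know use trace maps and concern particular models: the Thue--Morse chain \cite{BelTM}, the period doubling chain \cite{BBG}, the Fibonacci chain \cite{DG} and invertible substitutions on two letters \cite{Mei}. For periodic operators, estimates between the $\ell^2$-norm of the gap widths and the $L^2$-norm of the potential go back to \cite{MO,GT,KK}, and \eqref{eq-main} is an aperiodic counterpart of these.

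The proof passes through the Lyapunov exponent $L$. That $L$ is given to second order by the diffraction is the classical weak disorder formula \cite{Luck,PF}. We use it in an averaged form, by way of the ergodic version of a sum rule of Killip and Simon \cite{KS}. The main work is to convert $L$ into gaps. Lenz \cite{LenzZero} proved that for linearly repetitive chains every energy with $L>0$ lies outside the spectrum, but this gives no bound on the size of the gap. We show that for a definite fraction of the mass of $L\,dE$ the distance to the spectrum is at least a constant times $L$, uniformly as $\lambda\to0$. We do not treat the two band edges, and we do not know whether $\Gamma_\lambda$ converges when $\dm$ has a continuous part.

Section~\ref{sec-chain} describes the chains and their operators, and Section~\ref{sec-diff} their diffraction. Section~\ref{sec-Lyap} leads from diffraction to the Lyapunov exponent, and Section~\ref{sec-gaps} from there to gaps. The main results are stated and proved in Section~\ref{sec-main}. Section~\ref{sec-ex} contains the examples.

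\section{The chain and its electronic spectrum}\label{sec-chain}
\subsection{The spatial structure}
A chain is described by a sequence $V:\Z\to\R$ with finitely many values. A \emph{word} of $V$ is its restriction to a finite interval, up to translation. The \emph{hull} $\Xi$ consists of the sequences $W$ all of whose words are words of $V$. We always assume that the shift on $\Xi$ is minimal and uniquely ergodic. We write $\mean$ for the mean along $\Z$ and, subtracting a constant, assume $\mean(V)=0$.

\begin{definition}
$V$ is linearly repetitive with constant $K\in\mathbb N$ if, for all $n$, each of its words of length $n$ occurs in each of its words of length $Kn$.
\end{definition}

Linear repetitivity implies minimality and unique ergodicity. It holds for primitive substitution sequences, also after each letter has been replaced by a fixed word \cite{Dur}. It also implies the uniform subadditive ergodic theorem \cite{DL,LenzErg}: if $F\ge0$ is a function on words with $F(ww')\le F(w)+F(w')$, then $F(w)/|w|$ converges as the length $|w|$ tends to infinity.

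\subsection{Tight binding operators and gap labels}
For $\lambda\ge0$ let
$$H_\lambda\psi(n)=-\psi(n+1)-\psi(n-1)+\lambda V(n)\psi(n)$$
on $\ell^2(\Z)$. Its spectrum $\Sigma_\lambda$ does not change if $V$ is replaced by $W\in\Xi$. A \emph{gap} is a bounded component of $\R\setminus\Sigma_\lambda$.

The trace per unit volume of a bounded measurable covariant family $(A_W)_{W\in\Xi}$ is $\tp(A)=\int_\Xi\langle\delta_0,A_W\delta_0\rangle\,dW$, where $dW$ is the invariant probability measure. It is a tracial state, and we put $\|A\|_2=\tp(A^*A)^{1/2}$. The integrated density of states $N_\lambda(E)=\tp(1_{(-\infty,E]}(H_\lambda))$ is continuous in $E$. Its value $N_\lambda(g)$ on a gap is the \emph{label} of the gap.

A wave vector $q\in(0,2\pi)$ couples the plane waves $e^{\pm iqn/2}$. Their energy is
$$E_q=-2\cos(q/2),\qquad\text{and}\qquad N_0(E_q)=q/2\pi .$$
We write $v(E)=\sqrt{4-E^2}$ for $|E|<2$. Since $\|H_\lambda-H_0\|=\lambda\|V\|_\infty$, the set $\Sigma_\lambda$ is within that Hausdorff distance of $[-2,2]$, and
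\begin{equation}\label{eq-apriori}
|g|\le2\lambda\|V\|_\infty,\qquad N_0(E-\lambda\|V\|_\infty)\le N_\lambda(E)\le N_0(E+\lambda\|V\|_\infty).
\end{equation}

\subsection{The Lyapunov exponent}
A \emph{solution} for $W\in\Xi$ at energy $z$ is a sequence $u$ with $u(n+1)+u(n-1)=(\lambda W(n)-z)u(n)$. The Lyapunov exponent $L(z)=L_\lambda(z)\ge0$ is the almost sure exponential growth rate of the transfer matrices. We use three standard facts, see \cite{DF} and, for the last one, \cite{Joh}.
\begin{enumerate}[(L1)]
\item The Thouless formula $L(z)=\int\log|z-t|\,dN_\lambda(t)$ holds for all $z\in\C$.
\item If $\Im z>0$, then for almost every $W$ there is a solution $\psi$ with $\frac1n\log|\psi(n)|\to-L(z)<0$ as $n\to+\infty$.
\item If $E\in\Sigma_\lambda$, then some $W\in\Xi$ has a bounded real solution $u\neq0$ at energy $E$.
\end{enumerate}
For $\Im z>0$ put $w_\lambda(z)=\int\log(z-t)\,dN_\lambda(t)$. Then $\Re w_\lambda=L$ and
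$$w_\lambda(E+i0)=L(E)+i\pi(1-N_\lambda(E)).$$
Let $P_\eta f(x)=\frac1\pi\int\frac{\eta f(t)\,dt}{(t-x)^2+\eta^2}$ be the Poisson integral. The function $L$ is locally bounded, of logarithmic growth, and positive and harmonic in the upper half plane. Hence
\begin{equation}\label{eq-Poisson}
L(E+i\eta)=P_\eta L(E),\qquad \eta\,|w_\lambda'(E+i\eta)|\le L(E+i\eta),
\end{equation}
the second formula being Harnack's inequality.

For $f\ge0$ the quotient $P_\eta f/\eta$ decreases with $\eta$. Letting $\eta\to0$ we find $L_0(E+i\eta)\le\eta/v(E)$ for $|E|<2$. Finally, $L_\lambda=O(\lambda)$ uniformly on compact subsets of $(-2,2)$, because there the free transfer matrix is conjugate to a rotation.

\section{Diffraction spectrum}\label{sec-diff}
The autocorrelation $\gamma$ and the diffraction measure $\dm$ on $\R/2\pi\Z$ are defined by
$$\gamma(n)=\mean\big(V(\cdot)V(\cdot+n)\big)=\int e^{inq}\,d\dm(q).$$
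The atoms of $\dm$ are the \emph{Bragg peaks}, and $\dm=\dm_{pp}+\dm_{cont}$ is the decomposition into pure point and continuous part. As in \cite{Kel}, a Bragg peak $q$ is \emph{topological} if $e^{iq}$ is an eigenvalue of the shift on $\Xi$ with a continuous eigenfunction. There is no atom at $0$, since $\mean(V)=0$, so we may regard $\dm$ as a measure on $(0,2\pi)$. We denote by $\mu$ its image under $q\mapsto E_q$. This is an even measure on $(-2,2)$.

Let $B_r(q)$ be the closed arc of radius $r$ around $q$, and
$$S_{x,m}(q)=\sum_{j=x}^{x+m-1}V(j)e^{-iqj},\qquad M_q(n)=\max_{x\in\Z,\ 0\le m\le n}|S_{x,m}(q)|.$$
The mean square of these sums is
\begin{equation}\label{eq-Fejer}
s_m^2:=\mean\big(|S_{\cdot,m}(q)|^2\big)=\int\frac{\sin^2(m(p-q)/2)}{\sin^2((p-q)/2)}\,d\dm(p).
\end{equation}
If $q$ is a topological Bragg peak, or if $V$ is linearly repetitive, then
\begin{equation}\label{eq-BT}
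\lim_{m\to\infty}\frac1m|S_{x,m}(q)|=\dm(\{q\})^{1/2}\quad\text{uniformly in }x,
\end{equation}
see \cite{Rob,LenzBragg}. In the second case the subadditive theorem gives the convergence and \eqref{eq-Fejer} identifies the limit.

For linearly repetitive chains the mean square also controls the maximum. The implication from $M_q$ to $\dm$ in part (a) below is well known \cite{Hof}. We write $A\asymp B$ if $A/B$ stays between two positive constants.

\begin{lemma}\label{lem-sums}
Let $V$ be linearly repetitive, $q\in\R/2\pi\Z$ and $0\le\alpha<2$.
\begin{enumerate}[(a)]
\item $\dm(B_r(q))=O(r^\alpha)$ if and only if $M_q(n)=O(n^{1-\alpha/2})$. Each implied constant is controlled by the other, independently of $q$.
\item If $M_q(n)\asymp n^{1-\alpha/2}$, then $\dm(B_r(q))\asymp r^\alpha$ as $r\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq-Fejer}, $n^2\dm(B_{1/n}(q))\le Cs_n^2\le CM_q(n)^2$. This is one direction of (a).

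Let $0<\delta<1$ and choose a word, of length $m\le n$, on which $M_q(n)$ is attained. If it occurs at $x$, then $|S_{x+j,m}(q)|\ge M_q(n)-2M_q(\delta n)$ for $0\le j\le\delta n$. Every interval of length $(K+1)n$ contains at least $\delta n$ such points $x+j$. Therefore
\begin{equation}\label{eq-rec}
M_q(n)\le2M_q(\delta n)+\Big(\frac{K+1}\delta\Big)^{1/2}\max_{m\le n}s_m .
\end{equation}
The kernel in \eqref{eq-Fejer} is at most $\min(m^2,\pi^2|p-q|^{-2})$. So $\dm(B_r(q))=O(r^\alpha)$ gives $s_m^2=O(m^{2-\alpha})$. If we fix $\delta$ with $2\delta^{1-\alpha/2}\le\frac12$, induction on \eqref{eq-rec} completes (a).

For (b), fix $\delta$ so small that $2M_q(\delta n)\le\frac12M_q(n)$. Then \eqref{eq-rec} gives $m\le n$ with $s_m^2\ge cn^{2-\alpha}$. On the other hand, by (a), $s_m^2\le n^2\dm(B_{R/n}(q))+C(n/R)^{2-\alpha}$ for $R\ge1$. The claim follows on fixing $R$ large.
\end{proof}

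\section{From diffraction to the Lyapunov exponent}\label{sec-Lyap}
This section does not use linear repetitivity.

\subsection{A sum rule}
For $\lambda>0$ let $\nu_\lambda$ be the positive measure on $\R$ with density
$$\frac{d\nu_\lambda}{dE}=\frac2{\pi\lambda^2}\times
\begin{cases}
\pi\sqrt{E^2-4}\;N_\lambda(E),&E<-2,\\
v(E)\,L_\lambda(E),&|E|<2,\\
\pi\sqrt{E^2-4}\;(1-N_\lambda(E)),&E>2 .
\end{cases}$$
We write $\Cc\nu(z)=\int\frac{d\nu(t)}{t-z}$. For $\Im z>0$ let $G=(z-H_0)^{-1}$ and
$$Y=Y(z)=|G|^{1/2}\,V\,|G|^{1/2}.$$

\begin{prop}\label{prop-Born}
The measure $\nu_\lambda$ has total mass $\mean(V^2)$. If $\lambda\|Y\|\le\frac12$, then
\begin{align}
|w_\lambda(z)-w_0(z)|&\le\lambda^2\|Y\|_2^2,\label{eq-B1}\\
|\Cc\nu_\lambda(z)-\Cc\mu(z)|&\le2|z^2-4|^{1/2}\,\lambda\|Y\|\,\|Y\|_2^2.\label{eq-B2}
\end{align}
In particular $\nu_\lambda\to\mu$ weakly as $\lambda\to0$.
\end{prop}
\begin{proof}
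Take the branch $\sqrt{z^2-4}\sim z$ at infinity. The function $F=\sqrt{z^2-4}\,(w_\lambda-w_0)$ is bounded and analytic in the upper half plane. Since $\tp(H_\lambda)=0$ and $\tp(H_\lambda^2)=2+\lambda^2\mean(V^2)$, we have $F(z)=-\lambda^2\mean(V^2)/2z+O(z^{-2})$ at infinity. The boundary values of $w_\lambda$ show that $\frac1\pi\Im F(E+i0)\,dE=\frac{\lambda^2}2\,d\nu_\lambda$. Hence
\begin{equation}\label{eq-Herglotz}
\Cc\nu_\lambda(z)=2\lambda^{-2}\sqrt{z^2-4}\,\big(w_\lambda(z)-w_0(z)\big),
\end{equation}
and the total mass is $\mean(V^2)$.

With the unitary $U=G/|G|$ we have $(z-H_\lambda)^{-1}=|G|^{1/2}(U^{-1}-\lambda Y)^{-1}|G|^{1/2}$. Expanding and integrating $\partial_\lambda w_\lambda=-\tp((z-H_\lambda)^{-1}V)$ gives
$$w_\lambda-w_0=-\sum_{m\ge1}\frac{\lambda^m}m\,\tp\big((UY)^m\big).$$
The first term vanishes because $\mean(V)=0$. For $m\ge2$ we have $|\tp((UY)^m)|\le\|Y\|^{m-2}\|Y\|_2^2$. This proves \eqref{eq-B1}, and shows that the terms with $m\ge3$ contribute at most $\lambda^3\|Y\|\|Y\|_2^2$.

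To compute the second term write $z=-\zeta-\zeta^{-1}$ with $|\zeta|<1$. Then $G(0,n)=\zeta^{|n|}/\sqrt{z^2-4}$ and $\sum_n\zeta^{2|n|}e^{inq}=z\sqrt{z^2-4}/(z^2-E_q^2)$. As $\tp((UY)^2)=\sum_n\gamma(n)G(0,n)^2$ and $\mu$ is even,
$$\sqrt{z^2-4}\;\tp\big((UY)^2\big)=\int\frac z{z^2-E_q^2}\,d\dm(q)=-\Cc\mu(z).$$
With \eqref{eq-Herglotz} this proves \eqref{eq-B2}. For fixed $z$ the right side of \eqref{eq-B2} is $O(\lambda)$, which gives the weak convergence.
\end{proof}

\subsection{An upper bound for the gaps}
The next comparison is familiar from the periodic theory \cite{KK}.

\begin{lemma}\label{lem-upper}
Uniformly for the gaps $g$ which meet a given compact subset of $(-2,2)$,
$$|g|^2\le(1+O(\lambda))\,4\lambda^2\,\nu_\lambda(g).$$
\end{lemma}
\begin{proof}
Let $g=(a,b)$ and $s=2+\lambda\|V\|_\infty$. Let $h$ be the Green function, with pole at infinity, of the complement of $[-s,a]\cup[b,s]$. On that complement $L$ is harmonic and nonnegative, and $L-h$ is bounded at infinity. So $L\ge h$ by the minimum principle. We have $h(a)=h(b)=0$ and, for some $e\in g$,
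$$h'(E)=\frac{e-E}{\sqrt{(s^2-E^2)(E-a)(b-E)}},\qquad E\in g.$$
The arcsine law on $g$ has variance $|g|^2/8$. Integrating by parts we get
$$\int_gL\,dE\ \ge\ \int_g(e-E)h'(E)\,dE\ \ge\ \frac{\pi|g|^2}{8\max_g\sqrt{s^2-E^2}} .$$
By \eqref{eq-apriori}, $\max_g\sqrt{s^2-E^2}=(1+O(\lambda))\min_gv$. The claim follows from the definition of $\nu_\lambda$.
\end{proof}

\section{From the Lyapunov exponent to gaps}\label{sec-gaps}
In this section $V$ is linearly repetitive with constant $K$. We prove an averaged converse of Lemma~\ref{lem-upper}.

\subsection{A criterion for a wide gap}
\begin{prop}\label{prop-key}
For every $A\ge1$ there is $\epsilon=\epsilon(K,A)>0$ with the following property. Let $I\subset(-2,2)$ be compact and let $\lambda$ be small enough, depending on $I$ and $V$. If $E\in I$, $\eta=v(E)L(E)>0$ and
$$L(E+i\eta)\le A\,L(E),$$
then $\dist(E,\Sigma_\lambda)\ge\epsilon\eta$.
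\end{prop}

The first step of the proof matches a length to the imaginary part of the energy, in the spirit of Jitomirskaya and Last \cite{JL}. The second step repeats a word of deficient growth with positive density, an idea from the proof of the uniform subadditive theorem \cite{DL,LenzErg}.

\begin{proof}
Suppose that $E_0\in\Sigma_\lambda$ and $|E-E_0|\le\epsilon\eta$, where $\epsilon\le1$ will be fixed at the end. Put $\ell=\lceil1/L(E)\rceil$. As $\lambda\to0$ we have $\ell\to\infty$ and $\eta\to0$, uniformly in $E$. By Harnack's inequality
\begin{equation}\label{eq-E0}
L(E_0+i\eta)\le3L(E+i\eta)\le6A/\ell .
\end{equation}

For $W\in\Xi$ let $\mathcal S_W$ be the plane of real solutions at energy $E_0$, with the Wronskian $[u,\tilde u]=u(n-1)\tilde u(n)-u(n)\tilde u(n-1)$. For an interval $J\subset\Z$ consider the quadratic form
$$Q_J(u)=\eta\sum_{n\in J}u(n)^2 ,$$
and let $D_J$ be the square root of its determinant in a basis of Wronskian one. The number $D_J$ depends only on the word $W|_J$ and increases with $J$. It is superadditive over disjoint intervals, by Minkowski's determinant inequality.

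\smallskip
\emph{Step 1. With $C_1=e^{104KA}$ we have $\frac12\le D_J\le C_1$ whenever $\ell\le|J|\le2\ell$.}

For the free equation at $E_0=-2\cos k$, the basis $\cos(kn)/\sqrt{\sin k}$, $\sin(kn)/\sqrt{\sin k}$ shows that $D_J/(\eta|J|)\to1/v(E_0)$ as $|J|\to\infty$, locally uniformly in $E_0$. Fix a large $m$ depending only on $I$. By continuity, for small $\lambda$ every interval of length $m$ has $D_J\ge\frac34\eta m/v(E)=\frac34mL(E)$. For $|J|\ge\ell$ superadditivity gives $D_J\ge\frac34(\ell-m)L(E)\ge\frac12$.

For the upper bound take $W$ and $\psi$ as in (L2) at energy $E_0+i\eta$. The difference equation gives
$$\Phi_n:=\Im\big(\overline{\psi(n-1)}\psi(n)\big)=\eta\sum_{j\ge n}|\psi(j)|^2 .$$
By (L2) and \eqref{eq-E0}, $\Phi_n$ decays at a rate at most $12A/\ell$. So there is an interval $J=[x,y)$ of length $2K\ell$ with $R:=\Phi_x/\Phi_y\le e^{26KA}$. For $u\in\mathcal S_W$ put $c_n=u(n-1)\psi(n)-u(n)\psi(n-1)$. Then
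$$u(n)\Phi_n=\Im\big(c_n\overline{\psi(n)}\big),\qquad c_{n+1}-c_n=-i\eta\,u(n)\psi(n).$$
It follows that $|u(n)|\le|c_n||\psi(n)|/\Phi_n$ and
$$|c_{n+1}|\le\big(1+\eta|\psi(n)|^2/\Phi_n\big)|c_n|\le|c_n|\,\Phi_n/\Phi_{n+1}.$$
On $J$ we thus have $|c_n|\le R|c_x|$ and $\Phi_n\ge\Phi_x/R$, so that $Q_J(u)\le R^4|c_x|^2/\Phi_x$. The real linear map $(u(x-1),u(x))\mapsto c_x$ has determinant $\pm\Phi_x$. Hence $D_J\le R^4\le C_1$. Every word of length $2\ell$ occurs in $J$, and Step 1 follows.

\smallskip
For $x\in\Z$ we give $\mathcal S_W$ the Euclidean norm $|u|_x=Q_{[x,x+\ell)}(u)^{1/2}$. In this norm $u$ and $\tilde u$ span a parallelogram of area $D_{[x,x+\ell)}\,|[u,\tilde u]|$. If two positive definite forms on a plane satisfy $Q\le Q'$, then $Q'\le(\det Q'/\det Q)\,Q$. So Step 1 gives
\begin{equation}\label{eq-step}
|u|_y\le2C_1|u|_x\qquad\text{for }|x-y|\le\ell .
\end{equation}
Call a pair $(s,t)$ of positive numbers \emph{admissible} if
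$$|u|_y\le e^{s|x-y|/\ell+t}\,|u|_x\qquad\text{for all }W\in\Xi,\ u\in\mathcal S_W,\ x,y\in\Z .$$
By \eqref{eq-step} the pair $s=t=\log2C_1$ is admissible.

\smallskip
\emph{Step 2. The pair $(\frac14,t)$ is admissible for some $t=t(K,A)$.}

Let $(s,t)$ be admissible. Let $p$ be the least integer with $sp\ge2(2t+\log6C_1)$, and put $n=p\ell$ and $M=e^{sp+t}$. By (L3), after a shift and a normalisation, there are $W$ and $u\in\mathcal S_W$ with $\sup_x|u|_x=1$ and $|u|_0\ge\frac12$.

Let $\tilde u\in\mathcal S_W$ with $|\tilde u|_{-n}=1$. The area formula at $-n$ gives $|[u,\tilde u]|\le2$. Write $\tilde u=bu+u^\perp$, orthogonally for $|\cdot|_0$. Then $|b|\le2|\tilde u|_0\le2M$, and the area formula at $0$ gives $|u^\perp|_0\le4C_1$. Hence
$$|\tilde u|_n\le|b|+M|u^\perp|_0\le6C_1e^{sp+t}.$$
The same holds with $n$ and $-n$ exchanged. So across $[-n,n]$, which has length $2p\ell$, all solutions grow by a factor at most $6C_1e^{sp+t}$. This is a property of the word $W|_{[-n,n+\ell)}$, whose length is at most $3n$.

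Now take any element of $\Xi$ and any $x,y$. Between $x$ and $y$ there are $m=\lfloor|x-y|/3Kn\rfloor$ disjoint copies of this word. We use the last bound on the $m$ copies of $[-n,n]$, and admissibility on the $m+1$ remaining intervals. For every solution $\tilde u\ne0$ this gives
\begin{align*}
\log\frac{|\tilde u|_y}{|\tilde u|_x}&\le s\frac{|x-y|}\ell+t-m\,(sp-2t-\log6C_1)\\
&\le\Big(1-\frac1{6K}\Big)s\,\frac{|x-y|}\ell+t+\frac{sp}2 .
\end{align*}
So $\big((1-\frac1{6K})s,\ t+\frac{sp}2\big)$ is admissible. Step 2 follows after a number of repetitions which depends only on $K$ and $A$.

\smallskip
\emph{Step 3. Return to the energy $E$.}

Let $\phi$ be a real solution for $W$ at energy $E$. Let $u_n\in\mathcal S_W$ agree with $\phi$ at $n-1$ and $n$, and define $e_n\in\mathcal S_W$ by $e_n(n)=0$, $e_n(n+1)=1$. Then
$$u_{n+1}=u_n+(E_0-E)\,u_n(n)\,e_n .$$
Fix $x$, and let $a_n$ be the norm of the functional $u\mapsto u(n)=[u,e_n]$ with respect to $|\cdot|_x$. The area formula gives $|e_n|_x\le C_1a_n$. Evaluating $Q_{[x,x+\ell)}$ on an orthonormal basis gives $\eta\sum_{x\le n<x+\ell}a_n^2=2$. So the norms of the $\ell$ maps $u\mapsto(E_0-E)u(n)e_n$, $x\le n<x+\ell$, add up to at most $2\epsilon C_1$, and
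$$|u_{x+\ell}-u_x|_x\le(e^{2\epsilon C_1}-1)\,|u_x|_x .$$
Put $\|u\|_x=\sup_{y\ge x}e^{-(y-x)/4\ell}|u|_y$. Then $\|u\|_{x+\ell}\le e^{1/4}\|u\|_x$, and $|u|_x\le\|u\|_x\le e^t|u|_x$ by Step 2. Therefore
$$\|u_{x+\ell}\|_{x+\ell}\le e^{1/4}\big(1+e^t(e^{2\epsilon C_1}-1)\big)\|u_x\|_x\le e^{1/2}\|u_x\|_x$$
if $\epsilon=\epsilon(K,A)$ is small enough. Now $\|u_x\|_x$ is comparable to the length of $(\phi(x-1),\phi(x))$, with constants independent of $x$. So every solution at energy $E$ grows at a rate at most $1/2\ell\le L(E)/2$. This contradicts $L(E)>0$.
\end{proof}

\subsection{The criterion holds on most of the mass}
\begin{lemma}\label{lem-Poisson}
Let $f\ge0$ be integrable on $\R$, let $A>0$, and let $X$ be the set of $x$ with $f(x)>0$ and $P_{f(x)}f(x)>Af(x)$. Then $\int_Xf\le\frac4A\int_\R f$.
\end{lemma}
\begin{proof}
For $j\in\Z$ put $X_j=\{P_{2^j}f>A2^j\}$ and $\Psi_j=\int(P_{2^j}f-A2^j)_+$. Since $P_\eta f/\eta$ decreases with $\eta$, a point $x\in X$ with $2^j\le f(x)<2^{j+1}$ lies in $X_j$. Hence $\int_Xf\le\sum_j2^{j+1}|X_j|$. The semigroup property of $P_\eta$ and Jensen's inequality give
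$$\Psi_{j-1}\ge\int(P_{2^j}f-A2^{j-1})_+\ge\Psi_j+A2^{j-1}|X_j| .$$
As $0\le\Psi_j\le\int f$, summation yields $A\sum_j2^{j-1}|X_j|\le\int f$.
\end{proof}

\begin{prop}\label{prop-lower}
For every $A\ge1$ there is $c=c(K,A)>0$ with the following property. Let $I$ and $\lambda$ be as in Proposition~\ref{prop-key}. Let $J$ be a closed interval whose closed $\delta$-neighbourhood $J'$ lies in $I$, and suppose that
\begin{enumerate}[(i)]
\item $\max_{J'}v\le2\min_{J'}v$,
\item $\nu_\lambda(J')\le2\nu_\lambda(J)$,
\item $L(E+i\delta)\le A\delta/v(E)$ for all $E\in J$.
\end{enumerate}
Then
$$\frac14\sum_{g\cap J\ne\emptyset}|g|^2\ \ge\ \int_J\dist(E,\Sigma_\lambda)\,dE\ \ge\ c\,\lambda^2\nu_\lambda(J).$$
\end{prop}
\begin{proof}
The first inequality holds because, for small $\lambda$, $I$ lies in the convex hull of $\Sigma_\lambda$.

Let $f=vL\,1_{J'}$, so that $f\,dE=\frac{\pi\lambda^2}2d\nu_\lambda$ on $J'$. Let $X$ be the set of Lemma~\ref{lem-Poisson} for the constant $16$. By (ii), $\int_{J\setminus X}f\ge\frac12\int_Jf$. Take $E\in J\setminus X$ with $\eta=f(E)>0$. By (i) and (iii),
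\begin{align*}
P_\eta(L1_{J'})(E)&\le\frac2{v(E)}P_\eta f(E)\le32\,L(E),\\
P_\eta(L1_{\R\setminus J'})(E)&\le\frac{2\eta}\pi\int\frac{L(t)\,dt}{(t-E)^2+\delta^2}=\frac{2\eta}\delta L(E+i\delta)\le2A\,L(E).
\end{align*}
By \eqref{eq-Poisson}, Proposition~\ref{prop-key} applies with the constant $32+2A$. It gives $\dist(E,\Sigma_\lambda)\ge\epsilon f(E)$, and we integrate this over $J\setminus X$.
\end{proof}

\section{From diffraction to gaps: the main results}\label{sec-main}
\subsection{Bragg peaks}
We first show, by the method of averaging, that the textbook formula survives.

\begin{theorem}\label{thm-Bragg}
Let $q$ be a Bragg peak and $a=\dm(\{q\})^{1/2}$. Suppose that $q$ is topological or that $V$ is linearly repetitive. Then for all small $\lambda>0$ the energy $E_q$ lies in a gap with label $q/2\pi$ and with end points $E_q\pm a\lambda+o(\lambda)$.
\end{theorem}
\begin{proof}
Suppose that along a sequence $\lambda\to0$ we have $E_q+\lambda s_\lambda\in\Sigma_\lambda$, with $s_\lambda\to s$ and $|s|<a$. For each such $\lambda$ take $W$ and $u$ from (L3). Put $k=q/2$ and $c_n=u(n-1)e^{-ikn}-u(n)e^{-ik(n-1)}$. Then $\Im(c_ne^{ikn})=-u(n)\sin k$, and the difference equation becomes
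$$c_{n+1}-c_n=\frac{\lambda\,(W(n)-s_\lambda)}{2i\sin k}\,\big(c_n-\bar c_ne^{-iqn}\big).$$
After a shift and a normalisation, $\sup_n|c_n|=1$ and $|c_0|\ge\frac12$.

Regard all sequences as functions of $t\in\R$ through $n=\lfloor t/\lambda\rfloor$. Along a subsequence, $c_n$ converges locally uniformly to a bounded Lipschitz function $c\ne0$, and $W(n)e^{-iqn}$ converges weak-$*$ to some $b\in L^\infty(\R)$. Both $W(n)$ and $e^{-iqn}$ converge weak-$*$ to $0$, the former by unique ergodicity. By \eqref{eq-BT}, $|\int_Jb|=a|J|$ for all intervals $J$. So the primitive of $b$ traces a straight line, and $b$ is a constant of modulus $a$. In the limit
$$2i\sin k\;c'=-sc-b\bar c,\qquad\text{hence}\qquad4\sin^2k\;c''=(a^2-s^2)\,c .$$
The last equation has no bounded solution except $0$, a contradiction.

So $E_q$ lies in a gap $g_\lambda$ which extends at least $(a-o(1))\lambda$ to either side. It extends no further by Lemma~\ref{lem-upper}, since $\limsup\nu_\lambda(g_\lambda)\le\mu(\{E_q\})=a^2$. For small $\lambda>0$ the spectral projection below $E_q$ is norm continuous in $\lambda$, so its trace is constant. By \eqref{eq-apriori} this constant is $N_0(E_q)=q/2\pi$.
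\end{proof}

\subsection{The gap measure}
By a limit point of the gap measure \eqref{eq-Gamma} we mean a limit along a sequence $\lambda\to0$, tested against continuous functions with compact support in $(0,2\pi)$.

\begin{theorem}\label{thm-main}
Let $V$ be linearly repetitive with constant $K$. As $\lambda\to0$ the measures $\Gamma_\lambda$ stay bounded on compact subsets of $(0,2\pi)$, and every limit point $\Gamma$ satisfies
$$\dm_{pp}+c_K\,\dm_{cont}\ \le\ \Gamma\ \le\ \dm$$
with a constant $c_K>0$ which depends only on $K$. In particular $\Gamma_\lambda\to\dm$ if the diffraction is pure point.
\end{theorem}
\begin{proof}
We transport $\Gamma_\lambda$ and $\Gamma$ to $(-2,2)$ by $q\mapsto E_q$. By \eqref{eq-apriori} the mass belonging to a gap $g$ then sits within $O(\lambda)$ of every point of $g$. So Lemma~\ref{lem-upper} and Proposition~\ref{prop-Born} give local boundedness and $\Gamma\le\mu$. By Theorem~\ref{thm-Bragg}, $\Gamma$ and $\mu$ agree on the atoms of $\mu$. It remains to prove $\Gamma\ge c_K\mu$.

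Let $J\subset(-2,2)$ be a closed interval with $\mu(J)>0$ and $\max_Jv<2\min_Jv$, whose end points are not atoms of $\mu$. Choose $\delta$ so small that the closed $\delta$-neighbourhood $J'$ lies in $(-2,2)$, satisfies (i) of Proposition~\ref{prop-lower}, and has $\mu(J')<2\mu(J)$. Then (ii) holds for small $\lambda$, by weak convergence. So does (iii), with $A=2$, because $L_\lambda(E+i\delta)\to L_0(E+i\delta)\le\delta/v(E)$ uniformly on $J$. Proposition~\ref{prop-lower} gives $\Gamma(J)\ge c(K,2)\mu(J)$.

The end points of $J$ carry no mass for $\mu$ or $\Gamma$. We may therefore add these inequalities over fine partitions, and obtain $\Gamma\ge c(K,2)\mu$.
\end{proof}

Linear repetitivity is not needed for the upper bound, nor for the lower bound at topological Bragg peaks. So $\Gamma_\lambda\to\dm$ also holds for every chain whose diffraction consists of topological Bragg peaks.

The type of the diffraction is reflected in the size of the widest gap.

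\begin{cor}\label{cor-types}
Let $V$ be linearly repetitive, let $I\subset(0,2\pi)$ be a compact interval, and let $\Delta_\lambda$ be the largest width of a gap with $2\pi N_\lambda(g)\in I$. As $\lambda\to0$:
\begin{enumerate}[(a)]
\item $\Delta_\lambda/\lambda\to2\max_{q\in I}\dm(\{q\})^{1/2}$;
\item $\Delta_\lambda/\lambda^2\to\infty$ if $\dm$ has a singular part in the interior of $I$;
\item $\liminf\Delta_\lambda/\lambda^2>0$ if $\dm$ does not vanish on the interior of $I$.
\end{enumerate}
\end{cor}
\begin{proof}
In (a) the lower bound is Theorem~\ref{thm-Bragg}. Conversely, gaps of width at least $2a\lambda$ along a sequence $\lambda\to0$ produce an atom of mass at least $a^2$ in $I$ for some limit point $\Gamma\le\dm$.

Suppose that $\Delta_\lambda\le A\lambda^2$ along a sequence. Then $|g|^2/4\lambda^2\le A|g|/4$ for the gaps in question. Since $|dE_q/dq|\le1$, some limit point $\Gamma$ has density at most $A/4$ on the interior of $I$. So has $c_K\dm$. This proves (b) and (c).
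\end{proof}

\subsection{Luck's scaling law}
Fix $q\in(0,2\pi)$ and put $J_r=[E_q-r,E_q+r]$. Let $\Gg_\lambda(r)$ be the set of gaps which meet $J_r$, and let $\Delta_\lambda(q,r)$ be their largest width.

\begin{theorem}\label{thm-Luck}
Let $V$ be linearly repetitive, $0\le\alpha<1$ and $\beta=2/(2-\alpha)$.
\begin{enumerate}[(a)]
\item Suppose that $\dm(B_r(q))+\dm(B_r(0))\le C_0r^\alpha$ for all $r$. There are $C,c>0$ such that for $C\lambda^\beta\le r\le c$
$$\sum_{g\in\Gg_\lambda(r)}|g|^2\le C\lambda^2r^\alpha,\qquad\Big|N_\lambda(g)-\frac q{2\pi}\Big|\le Cr\quad\text{for }g\in\Gg_\lambda(r).$$
Given $V$, $\alpha$ and $C_0$, the constants are uniform for $q$ in compact subsets of $(0,2\pi)$.
\item Suppose in addition that $\dm(B_r(q))\asymp r^\alpha$. Then $C$ and $c$ can be chosen such that
$$\sum_{g\in\Gg_\lambda(r)}|g|^2\asymp\lambda^2\,\dm(B_r(q))\qquad\text{for }C\lambda^\beta\le r\le c,$$
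and $\Delta_\lambda(q,C'\lambda^\beta)\asymp\lambda^\beta$ as $\lambda\to0$ for every fixed $C'\ge C$.
\item Suppose only that
$$\lim_{r\to0}\frac{\log\dm(B_r(q))}{\log r}=\alpha\le\liminf_{r\to0}\frac{\log\dm(B_r(0))}{\log r}.$$
Then there are $r_\lambda=\lambda^{\beta+o(1)}$ with $\Delta_\lambda(q,r_\lambda)=\lambda^{\beta+o(1)}$. If the limit is only a lower limit, the same holds along a sequence $\lambda\to0$.
\end{enumerate}
\end{theorem}

For the proof we use Proposition~\ref{prop-Born} down to the distance $\lambda^\beta$ from the real axis. Luck's threshold $\alpha<1$ enters through the geometric sums in the next lemma.

\begin{lemma}\label{lem-BS}
Under the hypothesis of (a), if $z=E+i\eta$ with $|E-E_q|\le\eta\le1$, then
$$\|Y(z)\|\le C\eta^{-1/\beta},\qquad\|Y(z)\|_2^2\le C\eta^{\alpha-1}.$$
\end{lemma}
\begin{proof}
Let $\phi,\psi\in\ell^2(\Z)$ be unit vectors whose Fourier transforms are supported in $B_\rho(0)$, where $\rho\le2\pi$. Then $h=\bar\phi\psi$ satisfies $\sum|h(n)|\le1$ and $\sum|h(n+1)-h(n)|\le2\rho$. Cut $\Z$ into intervals of length $m=\lceil1/\rho\rceil$ and sum by parts on each. With Lemma~\ref{lem-sums} we obtain, for $q'\in\{0,q,-q\}$,
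\begin{equation}\label{eq-Abel}
\Big|\sum_nV(n)e^{-iq'n}h(n)\Big|\le M_{q'}(m)\Big(\frac1m+4\rho\Big)\le C\rho^{\alpha/2}.
\end{equation}

Let $d(p)$ be the distance on $\R/2\pi\Z$ from $p$ to $\{\pm q/2\}$. The symbol of $z-H_0$ satisfies $|z+2\cos p|\ge c(\eta+d(p))$. Put $\rho_j=2^j\eta$. Let $\Pi_0$ be the Fourier projection onto $\{d\le\rho_0\}$ and $\Pi_j$ the one onto $\{\rho_{j-1}<d\le\rho_j\}$. It vanishes unless $\rho_j\le2\pi$.

Let $i\le j$. A vector in the range of $\Pi_i$ or $\Pi_j$ is an orthogonal sum $e^{iqn/2}\phi_++e^{-iqn/2}\phi_-$, where $\phi_\pm$ have Fourier support in $B_{\rho_j}(0)$. So \eqref{eq-Abel} gives $\|\Pi_iV\Pi_j\|\le C\rho_j^{\alpha/2}$. As $\tp(\Pi_i)\le\rho_i$, it follows that
$$\|\Pi_iY\Pi_j\|\le C\rho_i^{-1/2}\rho_j^{(\alpha-1)/2},\qquad\|\Pi_iY\Pi_j\|_2\le C\rho_j^{(\alpha-1)/2}.$$
The blocks with $i>j$ are the adjoints of these. Summing over $i$ and $j$ we get $\|Y\|\le C\eta^{\alpha/2-1}$ and $\|Y\|_2\le C\eta^{(\alpha-1)/2}$.
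\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Luck}]
Assume the hypothesis of (a). By Lemma~\ref{lem-BS} there is $C_2$ such that $\lambda\|Y(z)\|\le\frac12$ whenever $z=E+i\eta$, $E\in J_\eta$ and $C_2\lambda^\beta\le\eta\le1$. For these $z$, Proposition~\ref{prop-Born} gives
\begin{align}
|w_\lambda(z)-w_0(z)|&\le C\lambda^2\eta^{\alpha-1}\le C\eta,\label{eq-m1}\\
|\Cc\nu_\lambda(z)-\Cc\mu(z)|&\le C\,\lambda\eta^{-1/\beta}\,\eta^{\alpha-1}.\label{eq-m2}
\end{align}
From \eqref{eq-Herglotz} and \eqref{eq-m1} we obtain
\begin{equation}\label{eq-m3}
\nu_\lambda(J_\eta)\le2\eta\,\Im\Cc\nu_\lambda(E_q+i\eta)\le C\eta^\alpha .
\end{equation}
The bound on $\nu_\lambda(J_\eta)$ extends to $\eta>1$, since the total mass is fixed. Choose $r_0>0$ so small that $J_{2r_0}\subset(-2,2)$, that $v$ varies by at most a factor $2$ on $J_{2r_0}$, and that $0\notin B_{r_0}(q)$. By \eqref{eq-m1},
\begin{equation}\label{eq-m4}
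L(E+i\eta)\le C\eta\qquad\text{for }E\in J_\eta,\ C_2\lambda^\beta\le\eta\le r_0 .
\end{equation}

\emph{Proof of (a).} Let $g\in\Gg_\lambda(r)$. Lemma~\ref{lem-upper} and \eqref{eq-m3} give $|g|^2\le C\lambda^2(r+|g|)^\alpha$. So $|g|\le r$ or $|g|\le C\lambda^\beta$, and in both cases $g\subset J_{Cr}$. Summing Lemma~\ref{lem-upper} over these gaps and using \eqref{eq-m3} again proves the first estimate.

For the labels we use Pleijel's device \cite{Ple}. Integrate the inequality
$$\Big|\arg(x+i)-\pi1_{\{x<0\}}-\frac x{1+x^2}\Big|\le\frac C{1+x^2},\qquad x=\frac{E-t}r,$$
against $dN_\lambda(t)$. With $z=E+ir$ we have $rw_\lambda'(z)=\int\frac{x-i}{1+x^2}\,dN_\lambda(t)$. So for $E\in J_r$, by \eqref{eq-Poisson} and \eqref{eq-m4},
$$|\Im w_\lambda(z)-\pi(1-N_\lambda(E))|\le Cr|w_\lambda'(z)|\le Cr .$$
Moreover $\Im w_0(z)=\pi(1-q/2\pi)+O(r)$. With \eqref{eq-m1} this gives $N_\lambda(E)=q/2\pi+O(r)$.

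\emph{A lower bound.} Given $\eta\le r_0$, put $\theta=\dm(B_\eta(q))/\eta^\alpha\le C_0$. Since $|E_p-E_q|\le|p-q|$, we have $\Im\Cc\mu(E_q+i\eta)\ge\frac12\theta\eta^{\alpha-1}$. Suppose that
\begin{equation}\label{eq-cond}
\lambda\eta^{-1/\beta}\le c_2\theta
\end{equation}
with a small constant $c_2$. Then $\eta\ge C_2\lambda^\beta$, and \eqref{eq-m2} gives $\Im\Cc\nu_\lambda(E_q+i\eta)\ge\frac14\theta\eta^{\alpha-1}$.

Choose $R\ge\eta$ which maximises $\nu_\lambda(J_R)/R$. Splitting the integral along the intervals $J_{2^j\eta}$ shows that $\Im\Cc\nu_\lambda(E_q+i\eta)\le5\nu_\lambda(J_R)/R$. Together with \eqref{eq-m3} this yields
$$\nu_\lambda(J_R)\ge\tfrac1{20}\,\theta\eta^{\alpha-1}R,\qquad R\le R_*:=C_3\,\theta^{-1/(1-\alpha)}\,\eta .$$
Suppose also that $R_*\le r_0$. Then Proposition~\ref{prop-lower} applies with $J=J_R$ and $\delta=R$. Indeed (i) holds by the choice of $r_0$, (ii) by the maximality of $R$, and (iii) by \eqref{eq-m4}. We obtain $\int_{J_R}\dist(E,\Sigma_\lambda)\,dE\ge c\lambda^2\theta\eta^{\alpha-1}R$, and hence
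\begin{equation}\label{eq-low}
\sum_{g\in\Gg_\lambda(R_*)}|g|^2\ge c\,\lambda^2\theta\eta^\alpha,\qquad\Delta_\lambda(q,R_*)\ge c\,\lambda^2\theta\eta^{\alpha-1}.
\end{equation}

\emph{Proof of (b).} Now $\theta$ is bounded below, so $R_*\le C_4\eta$. Given $r$, take $\eta=r/C_4$. Condition \eqref{eq-cond} holds if $r\ge C\lambda^\beta$ with $C$ large. Both claims follow from \eqref{eq-low} and (a), because for $r\asymp\lambda^\beta$ we have $\lambda^2r^{\alpha-1}\asymp\lambda r^{\alpha/2}\asymp\lambda^\beta$.

\emph{Proof of (c).} Let $\epsilon>0$ be small. The hypothesis of (a) holds with $\alpha'=(1-\epsilon)\alpha$ in place of $\alpha$, and we use the estimates above with this exponent. We have $\theta\ge\eta^\epsilon$ for all small $\eta$, or along a sequence in the case of a lower limit. Relate $\lambda$ and $\eta$ by $\lambda=\eta^{1-\alpha'/2+2\epsilon}$. For small $\eta$, condition \eqref{eq-cond} holds and $R_*\le r:=\eta^{1-2\epsilon/(1-\alpha)}$. By \eqref{eq-low} and (a),
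$$c\,\lambda^2\eta^{\alpha'-1+\epsilon}\le\Delta_\lambda(q,r)\le C\lambda\,r^{\alpha'/2}.$$
Both bounds, and $r$ itself, are of the form $\lambda^{\beta+O(\epsilon)}$. It remains to let $\epsilon$ tend to $0$ slowly with $\lambda$.
\end{proof}

\section{Examples}\label{sec-ex}
\subsection{The Thue--Morse chain}
Let $V$ take the values $\pm1$ according to the substitution $+\mapsto+-$, $-\mapsto-+$. Its diffraction is purely singular continuous, and its gap labels lie in $\frac13\Z[\frac12]$ \cite{BelTM}. On the $n$-th iterate of a letter the sum $S(q)$ has modulus
$$p_n(q)=\prod_{l=0}^{n-1}|2\sin(2^{l-1}q)| .$$
Every word is a concatenation of such iterates, with at most two of each level. Hence $M_0\le2$ and $p_n(q)\le M_q(2^n)\le2\sum_{l\le n}p_l(q)$. By Lemma~\ref{lem-sums} the condition at wave vector $0$ holds for all $\alpha<1$.

Put $\kappa(q)=\limsup_n\log p_n(q)/\log2^n$. Luck's criterion, as quoted in \cite{Kel}, is $\kappa(q)>\frac12$. For every such $q$, Lemma~\ref{lem-sums} shows that Theorem~\ref{thm-Luck}(c) applies, with a lower limit and with $\beta=1/\kappa(q)$. If moreover $q/2\pi$ is rational, the factors of $p_n(q)$ are eventually periodic. Then $M_q(n)\asymp n^{\kappa(q)}$ and Theorem~\ref{thm-Luck}(b) applies.

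For $q=2\pi/3$ we have $p_n=3^{n/2}$ and find the known exponent $\beta=\log4/\log3$ \cite{Luck,BelTM}. For $q=2\pi/5$ we have $p_{2n}=5^{n/2}$ and obtain the following.

\begin{cor}
Let $\beta=\log16/\log5\approx1.72$. For all small $\lambda$ the Thue--Morse chain has a gap of width $\asymp\lambda^\beta$ within distance $O(\lambda^\beta)$ of $-2\cos(\pi/5)$. Its label is $\frac15+O(\lambda^\beta)$ but is never $\frac15$, so it takes infinitely many values as $\lambda\to0$.
\end{cor}

Thus the same mechanism is at work at $\frac13$ and at $\frac15$. The diffraction fixes the width and the position of a gap. It fixes the label only up to an error of the order of the width, and within this tolerance the gap-labelling theorem restricts the possible values.

\subsection{The Rudin--Shapiro chain}
Here $V=\pm1$ and $\dm=dq/2\pi$, see \cite{BG}. Let $J\subset(-2,2)$ be a compact interval of positive length. By Theorem~\ref{thm-main} the gaps which meet $J$ satisfy $\sum|g|^2\asymp\lambda^2$. By Theorem~\ref{thm-Luck}(a), with $\alpha$ close to $1$, each has width at most $\lambda^{2-o(1)}$. Those narrower than $c\lambda^2$ contribute at most $c\lambda^2(|J|+o(1))$ to the sum. So for small $c$ there are $\lambda^{-2+o(1)}$ gaps meeting $J$ with widths between $c\lambda^2$ and $\lambda^{2-o(1)}$.

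A sequence of independent fair signs has the same diffraction \cite{BG}. Its spectrum is almost surely $[-2-\lambda,2+\lambda]$ for $\lambda\le2$ \cite{PF}. The lower bound in \eqref{eq-main} therefore needs some assumption of order, such as linear repetitivity.

\subsection{A chain with strong forward scattering}
We finally show that the condition at wave vector $0$ cannot be removed from Theorem~\ref{thm-Luck}. On the letters $a,b,\bar a,\bar b$ consider the primitive substitution of length $8$
$$\sigma(a)=a^6\,b\,\bar b,\qquad\sigma(b)=b\,a\,b\,b\,\bar a\,b\,a\,\bar a .$$
A bar denotes the inverse in the free group, and $\sigma(\bar a)$, $\sigma(\bar b)$ are the inverse words, without cancellation. Form $V$ by replacing $a$ with the block $(1,2,1,0)$, $b$ with $(-1,2,-1,0)$, and the barred letters with the negatives of these blocks.

\begin{prop}
This chain is linearly repetitive with mean zero, and $\dm(B_r(\pi))\asymp r^{2/3}$. Let $\tau=\log(3/2)/\log6$. Along the sequence $\lambda=\frac\pi46^{-m}$, $m\to\infty$,
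$$\Delta_\lambda(\pi,r)\le C\lambda^\tau r\qquad\text{for }\lambda^2\le r\le\lambda/2 .$$
So the gap of width $\lambda^{3/2+o(1)}$ which Luck's law predicts at $q=\pi$ is absent.
\end{prop}
\begin{proof}
Every word in the four letters is a concatenation of iterates $\sigma^j$ of letters, with at most $14$ of each level $j$. On $\sigma^j(a)$ and $\sigma^j(b)$ the sum $S(0)$ has modulus $4\cdot6^j$ and $0$, and $S(\pi)$ has modulus $0$ and $4^{j+1}$. So $\mean(V)=0$ and $M_\pi(n)\asymp n^{2/3}$. Lemma~\ref{lem-sums} gives the claim about $\dm$.

We have $E_\pi=0$. Put $\mathsf J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\mathsf S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Define $\rho(a)=e^{2\lambda\mathsf J}$ and $\rho(b)=e^{2\lambda\mathsf S}$, and let the barred letters have the inverse matrices. Multiplying out the four matrices $\left(\begin{smallmatrix}\lambda V(n)-E&-1\\1&0\end{smallmatrix}\right)$ shows that for $|E|\le\lambda$ the block of a letter $x$ has transfer matrix
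\begin{equation}\label{eq-block}
\rho(x)\,e^{-2E\mathsf J}+O(\lambda^3+\lambda|E|).
\end{equation}

Extend $\rho$ to words by multiplying from right to left. Then $A_j=\rho(\sigma^ja)=\rho(a)^{6^j}$ is a rotation, and $B_j=\rho(\sigma^jb)$ satisfies
$$B_{j+1}=B_j\,A_j^{-1}B_j^2A_j\,B_j .$$
So $B_j$ is symmetric with determinant one, and $\log\|B_j\|\le2\lambda4^j$. For $\lambda=\frac\pi46^{-m}$ we have $A_m=\mathsf J$, which conjugates $B_m$ to its inverse. Hence $B_j=1$ for $j>m$. It follows that $\log\|\rho(w)\|\le C\lambda4^m\le C\lambda^\tau$ for every word $w$ of the substitution sequence.

Thus $\rho(w)$ is within $O(\lambda^\tau)$ of a rotation, and it conjugates $e^{-2E\mathsf J}$ to a matrix of norm $1+O(\lambda^\tau|E|)$. By \eqref{eq-block} the transfer matrices at energy $E$ are uniformly bounded over all distances up to $n=(\lambda^\tau|E|+\lambda^3)^{-1}$. A solution multiplied by a tent function of width $n$ is then an approximate eigenvector with relative error $O(1/n)$. So $\dist(E,\Sigma_\lambda)\le C\lambda^\tau r$ for all $|E|\le2r$, and the claim follows.
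\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} M.~Baake and U.~Grimm, \emph{Kinematic diffraction is insufficient to distinguish order from disorder}, Phys. Rev. B \textbf{79} (2009), 020203.
\bibitem{BelTM} J.~Bellissard, \emph{Spectral properties of Schr\"odinger's operator with a Thue--Morse potential}, in: Number Theory and Physics, Springer Proc. Phys. 47, Springer, 1990, 140--150.
\bibitem{BBG} J.~Bellissard, A.~Bovier and J.-M.~Ghez, \emph{Spectral properties of a tight binding Hamiltonian with period doubling potential}, Comm. Math. Phys. \textbf{135} (1991), 379--399.
\bibitem{DF} D.~Damanik and J.~Fillman, \emph{One-dimensional ergodic Schr\"odinger operators I. General theory}, Grad. Stud. Math. 221, Amer. Math. Soc., 2022.
\bibitem{DG} D.~Damanik and A.~Gorodetski, \emph{Spectral and quantum dynamical properties of the weakly coupled Fibonacci Hamiltonian}, Comm. Math. Phys. \textbf{305} (2011), 221--277.
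\bibitem{DL} D.~Damanik and D.~Lenz, \emph{Linear repetitivity I. Uniform subadditive ergodic theorems and applications}, Discrete Comput. Geom. \textbf{26} (2001), 411--428.
\bibitem{Dur} F.~Durand, \emph{Linearly recurrent subshifts have a finite number of non-periodic subshift factors}, Ergodic Theory Dynam. Systems \textbf{20} (2000), 1061--1078.
\bibitem{GT} J.~Garnett and E.~Trubowitz, \emph{Gaps and bands of one dimensional periodic Schr\"odinger operators}, Comment. Math. Helv. \textbf{59} (1984), 258--312.
\bibitem{Hof} A.~Hof, \emph{On scaling in relation to singular spectra}, Comm. Math. Phys. \textbf{184} (1997), 567--577.
\bibitem{JL} S.~Jitomirskaya and Y.~Last, \emph{Power-law subordinacy and singular spectra I. Half-line operators}, Acta Math. \textbf{183} (1999), 171--189.
\bibitem{Joh} R.~Johnson, \emph{Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients}, J. Differential Equations \textbf{61} (1986), 54--78.
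\bibitem{KK} P.~Kargaev and E.~Korotyaev, \emph{Effective masses and conformal mappings}, Comm. Math. Phys. \textbf{169} (1995), 597--625.
\bibitem{Kel} J.~Kellendonk, \emph{Bragg spectrum, $K$-theory and Gap Labelling of aperiodic solids}, arXiv preprint, 2021.
\bibitem{KS} R.~Killip and B.~Simon, \emph{Sum rules for Jacobi matrices and their applications to spectral theory}, Ann. of Math. \textbf{158} (2003), 253--321.
\bibitem{LenzErg} D.~Lenz, \emph{Uniform ergodic theorems on subshifts over a finite alphabet}, Ergodic Theory Dynam. Systems \textbf{22} (2002), 245--255.
\bibitem{LenzZero} D.~Lenz, \emph{Singular spectrum of Lebesgue measure zero for one-dimensional quasicrystals}, Comm. Math. Phys. \textbf{227} (2002), 119--130.
\bibitem{LenzBragg} D.~Lenz, \emph{Continuity of eigenfunctions of uniquely ergodic dynamical systems and intensity of Bragg peaks}, Comm. Math. Phys. \textbf{287} (2009), 225--258.
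\bibitem{Luck} J.~M.~Luck, \emph{Cantor spectra and scaling of gap widths in deterministic aperiodic systems}, Phys. Rev. B \textbf{39} (1989), 5834--5849.
\bibitem{MO} V.~A.~Marchenko and I.~V.~Ostrovskii, \emph{A characterization of the spectrum of Hill's operator}, Math. USSR-Sb. \textbf{26} (1975), 493--554.
\bibitem{Mei} M.~Mei, \emph{Spectra of discrete Schr\"odinger operators with primitive invertible substitution potentials}, J. Math. Phys. \textbf{55} (2014), 082701.
\bibitem{PF} L.~Pastur and A.~Figotin, \emph{Spectra of random and almost-periodic operators}, Springer, 1992.
\bibitem{Ple} \AA.~Pleijel, \emph{On a theorem by P.~Malliavin}, Israel J. Math. \textbf{1} (1963), 166--168.
\bibitem{Rob} E.~A.~Robinson, Jr., \emph{On uniform convergence in the Wiener--Wintner theorem}, J. London Math. Soc. \textbf{49} (1994), 493--501.
\end{thebibliography}

\end{document}
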